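\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\NM}{\mathsf{NM}}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\BBP}{\mathsf{BBP}}
\newcommand{\ABBP}{\mathsf{BBP}^{\mathrm{ac}}}
\newcommand{\again}{\mathsf{again}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\pin}{^{\mathrm{in}}}
\newcommand{\pout}{^{\mathrm{out}}}

\title{A shorter memento:\\ Direct proofs for memoryless communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{memoryless protocol}, Alice and Bob pass an $s$-bit register back and
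forth, and each rewrites it knowing only its content and their own input.
Arunachalam and Podder (ITCS'21) studied the least $s$ that suffices to compute a
function $F$, denoted $\NM(F)$. Their main theorem says that it agrees, up to a
factor $2$, with the logarithm of the bipartite branching program size $\BBP(F)$.

We give the following self-contained proofs: (1) We prove this theorem with one rule
for each direction and no intermediate model; (2) With one further lemma we replace
the factor $2$ by $1+o(1)$, through a size bound that is optimal up to a constant
factor; (3) We prove their second characterization, by garden-hose complexity, with
one wiring rule and one induction.

Our programs may contain cycles, as do those built in the original proof. For acyclic
programs we obtain the factor $2+o(1)$, and we leave open whether the $o(1)$ can be
removed.
\end{abstract}

\section{Introduction}

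In the two-party model of Yao~\cite{Yao79}, Alice holds $x\in\bits^n$, Bob holds
$y\in\bits^n$, and they talk until they know $F(x,y)$. They pay for every bit they
send, while remembering the conversation is free. Reversing these prices turns
communication into a measure of space. This paper is about the extreme case, in which
the players may talk for as long as they like but retain nothing from one round to the
next.

\subsection{Background}

\paragraph{Space-bounded communication.}
Brody et al.~\cite{BCPSS13} studied players with small private memories.
Papakonstantinou, Scheder and Song~\cite{PSS14} described one-way communication to a
receiver without memory by means of rectangle overlays.

\paragraph{Garden-hose model.}
In the model of Buhrman et al.~\cite{BFSS13}, the players join pipes with hoses and
read the answer from the side on which water spills. Water has no memory, and its flow
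is also reversible. Klauck and Podder~\cite{KP14} asked how this model compares with
memoryless protocols that need not be reversible.

\paragraph{Branching programs.}
The logarithm of branching program size is the usual nonuniform measure of space. In a
\emph{bipartite} program, a node may test any property of $x$ or any property of $y$.

Arunachalam and Podder~\cite{AP21} tied these subjects together through memoryless
communication complexity. Their main theorem and their garden-hose theorem are stated as
\begin{equation}\label{eq:AP}
\tfrac12\log\BBP(F)\le\NM(F)\le\log\BBP(F),
\qquad
\log\GH(F)-4\le\NM(F)\le\log\GH(F).
\end{equation}
We ask how little is needed to prove them.

\subsection{Memoryless Communication Model}\label{sec:informal}

A memoryless player is a lookup table, chosen according to the player's input, that
turns an incoming message into a reply. For example, to test whether two subsets of
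$[n]$ meet, Bob sends an element $i$ of his set and Alice returns $(i,x_i)$. If
$x_i=1$ he announces an intersection. Otherwise he reads $i$ from her message and moves
on to his next element, if there is one. The messages have $\log n+O(1)$ bits, and Bob
may go through his set in any order, including one that depends on $y$.

Two conventions are needed to make~\eqref{eq:AP} precise.

\paragraph{Rounding.}
The function $F(x,y)=y_1$ has $\NM(F)=2$, $\BBP(F)=3$ and $\GH(F)\le2$, so the upper
bounds in~\eqref{eq:AP} hold only up to small additive terms. The first lower bound is
also proved in~\cite{AP21} up to such a term: an $s$-bit protocol becomes $2^{s+1}$
nodes of out-degree up to $2^s$, which gives about $2\cdot4^s$ binary nodes. We keep
all of these terms explicit.

\paragraph{Cycles.}
Branching programs are defined in~\cite{AP21} to be acyclic, but the program built
there has cycles in general.\footnote{Comments on the proofs of~\cite{AP21} refer to
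the arXiv version.} It joins two messages whenever some input makes the second the
reply to the first. In the example above, the request for $x_1$ may precede the request
for $x_2$ on one input and follow it on another. That proof therefore concerns programs
that may have cycles but halt on every input. We write $\BBP$ for their size, and
$\ABBP$ for the size of acyclic programs.

\subsection{Our Contributions}

\paragraph{1. A direct proof of the branching program characterization.}
Theorem~\ref{thm:main} is the main theorem of~\cite{AP21} with its logarithms rounded:
\[
\tfrac12\lfloor\log\BBP(F)\rfloor\le\NM(F)\le\lceil\log\BBP(F)\rceil .
\]
The original proof introduces programs of large out-degree, translates protocols to and
from them, and then lowers the out-degree. It also takes Alice's and Bob's nodes to
alternate. Our proof needs neither the extra model nor alternation. In one direction,
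each node asks a player ``is $b$ your reply to $a$?'' In the other, the message is the
current node, and a player who does not own that node hands it back.

\paragraph{2. Removing the factor 2.}
Theorem~\ref{thm:sharp} turns an $s$-bit protocol into a program with at most
$(6s+2)2^s$ nodes, which is optimal up to a constant factor. Thus
$\log\BBP(F)\le\NM(F)+\log\NM(F)+3$. The same construction gives an acyclic program
with at most $(12s+4)4^s$ nodes.

Two cases of a literal reading of~\eqref{eq:AP} remain outside our results. We remove
the floor above for all values of $\NM(F)$ except $3$ and $4$. For acyclic programs we
obtain the factor $2+o(1)$ and not exactly $2$. The argument of~\cite{AP21} does not
cover these cases either; making its program acyclic with a round counter gives the
factor $3$.

\paragraph{3. A direct proof of the garden-hose characterization.}
Theorem~\ref{thm:gh} gives
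\[
\log\GH(F)-2\le\NM(F)\le\lceil\log(\GH(F)+3)\rceil .
\]
Apart from the start, a run visits a state exactly when it visits one of the
predecessors of that state. This is an OR, and pipes compute an OR by being connected
in series. One induction then replaces the case-by-case wiring and the backtracking
argument of the original proof.

\subsection{Other related works}

The closest work is~\cite{AP21}, and the correspondence between messages and nodes is
theirs. Their garden-hose simulation, which they credit to Speelman, follows the Euler
tour of Lange, McKenzie and Tapp~\cite{LMT00} and uses the same number of pipes as
ours. Our wiring is also such a tour. We start it at the accepting state, as in
Sipser's backward search~\cite{Sip80}, and this is what shortens the analysis.
Simulations of protocol trees and of ORs by pipes appear in~\cite{KP14}.

Lemma~\ref{lem:benes} is the network of Bene\v{s}~\cite{Ben64} with twice as many exits
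as entries, and its proof is the classical one (see also~\cite{Wak68}). Networks of
size $O(N\log N)$ for arbitrary maps go back to Ofman~\cite{Ofm65} and
Thompson~\cite{Tho78}. Burckel, Gioan and Thom\'e~\cite{BGT14} relate them to computing
in place. Because we may use cycles, routing injections is enough for us. We have not
seen these networks applied to $\BBP$ before.

\subsection{Open questions and future directions}

\begin{enumerate}
\item Is $\ABBP(F)=O(4^{\NM(F)})$? Our bound exceeds this by a factor $O(\NM(F))$.
\item Can cycles make bipartite branching programs polynomially smaller?
\end{enumerate}

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:model} fix the models. Section~\ref{sec:bp}
proves the main theorem and then sharpens it. Section~\ref{sec:gh}, which does not
depend on Section~\ref{sec:bp}, treats the garden-hose model.

\section{Preliminaries}\label{sec:prelim}

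\paragraph{Notation.}
Throughout, $F:\bits^n\times\bits^n\to\bits$, and logarithms are in base $2$. We
identify $\bits^s$ with $\{0,\dots,2^s-1\}$. The players are $A$ and $B$, and $\bar P$
is the player other than $P$.

\begin{definition}[Bipartite branching programs]
A program is a directed graph with two sinks, labelled $0$ and $1$, and a start node
that is not a sink. Every non-sink node is owned by one player and has two outgoing
edges. A function of the owner's input, attached to the node, selects one of them. The
program computes $F$ if, for all $(x,y)$, the walk from the start along selected edges
reaches the sink $F(x,y)$. The least number of nodes in such a program is $\BBP(F)$,
and the least number in an acyclic one is $\ABBP(F)$.
\end{definition}

\begin{definition}[Garden-hose complexity]
Some pipes run between Alice and Bob. Depending on their own inputs, the players join
disjoint pairs of pipe ends on their own sides, and Alice attaches a tap to one further
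end on her side. The output is $0$ if the water spills on Alice's side and $1$ if it
spills on Bob's. The least number of pipes with which they can compute $F$ is $\GH(F)$.
\end{definition}

\section{Memoryless Communication Complexity}\label{sec:model}

\begin{definition}[Memoryless protocols~\cite{AP21}]
For $s\ge1$, an $s$-bit protocol consists of maps $f_x,g_y:\bits^s\to\bits^s$. On input
$(x,y)$ its messages are $m_1=f_x(0^s)$, $m_2=g_y(m_1)$, $m_3=f_x(m_2)$, and so on. The
two messages $1^{s-1}c$, for $c\in\bits$, are called \emph{final}. The protocol computes
$F$ if, for all $(x,y)$, a final message occurs and the first one is $1^{s-1}F(x,y)$.
The least such $s$ is $\NM(F)$.
\end{definition}

If $\NM(F)=1$, then $m_1$ is final and $F$ depends only on $x$. One node and two sinks
then compute $F$. So do three pipes: Bob joins two of them, and Alice chooses where to
put the tap. All our bounds on $\BBP$, $\ABBP$ and $\GH$ hold in this case. When
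simulating a protocol we therefore assume $s\ge2$, so that $0^s$ is not final.

\section{Characterization by branching programs}\label{sec:bp}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $F$, we have $\frac12\lfloor\log\BBP(F)\rfloor\le\NM(F)\le\lceil\log\BBP(F)\rceil$.
\end{theorem}

\begin{proof}
We begin with the left inequality. Take a protocol with $s=\NM(F)$ and put $N=2^s$.
Besides the sinks, the program has a node $(P,a,b)$ for each player $P$, non-final
message $a$ and message $b$. It starts at $(A,0,0)$. The node $(P,a,b)$ asks $P$ whether
$b$ is their reply to $a$, and the walk continues to
\[
\begin{cases}
(P,\,a,\,b+1 \bmod N) & \text{if it is not,}\\
(\bar P,\,b,\,0) & \text{if it is and $b$ is not final,}\\
\text{the sink } c & \text{if it is and } b=1^{s-1}c .
\end{cases}
\]
From $(P,a,0)$ the walk counts up to $P$'s reply and passes that reply on. Hence it
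follows the protocol and ends at the sink $F(x,y)$. There are $2(N-2)N+2<2^{2s+1}$
nodes, so $\lfloor\log\BBP(F)\rfloor\le2s$.

For the right inequality, take a smallest program and put
$s=\lceil\log\BBP(F)\rceil\ge2$. Name its nodes by distinct $s$-bit strings, with $0^s$
for the start and $1^{s-1}c$ for the sink $c$. A player who receives the name of one of
their own nodes replies with its selected successor, and returns any other message
unchanged. The messages trace the walk of the program, advancing at least once in every
two rounds until a sink is reached. So the first final message is $1^{s-1}F(x,y)$.
\end{proof}

\subsection{Removing the factor 2}

The program above spends $N$ nodes on each incoming message. We can do better by
letting all of a player's messages share one network. A \emph{network} is an acyclic
directed graph whose sinks are called \emph{exits} and whose other nodes, the
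\emph{switches}, have out-degree two. Certain switches of in-degree zero are called
\emph{entries}.

\begin{lemma}[after Bene\v{s}~\cite{Ben64}]\label{lem:benes}
Let $N=2^s$ with $s\ge0$. There is a network with $N$ entries, $2N$ exits and $(3s+1)N$
switches with the following property. For every injection $\pi$ from entries to exits,
one can select an edge at each switch so that every entry $a$ leads to $\pi(a)$.
\end{lemma}

\begin{proof}
For $s=0$ use one switch. For $s\ge1$, group the entries into pairs and the exits into
pairs, and take two copies of the network for $s-1$. Each entry in the $j$th pair gets
an edge to the $j$th entry of each copy. The $k$th exit of each copy becomes a switch,
with edges to the two exits in the $k$th pair. This makes $N+2N+(3s-2)N=(3s+1)N$
switches.

Given $\pi$, join two entries if they form a pair, and also if their images form a pair.
This graph is a union of two matchings, so it can be properly $2$-coloured. Send each
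entry into the copy named by its colour. A copy receives one entry from each pair, and
these entries are bound for different pairs of exits. By induction it can deliver each
of them to the switch in front of the correct pair, and that switch selects the correct
exit.
\end{proof}

\begin{theorem}\label{thm:sharp}
If $\NM(F)=s$, then $\BBP(F)\le(6s+2)2^s$ and $\ABBP(F)\le(12s+4)4^s$.
\end{theorem}

\begin{proof}
Put $N=2^s$ and give each player a copy of the network of Lemma~\ref{lem:benes}. Name
its entries by the messages $m$, and its exits by $\again(m)$ and $\send(m)$. Identify
$\again(m)$ with entry $m$ of the same player, and $\send(m)$ with entry $m$ of the
other player. Then replace the two entries named $1^{s-1}c$ by the sink $c$, for
$c\in\bits$. The start is Alice's entry $0^s$, and there are $(6s+2)N-2$ nodes.

Given $x$, Alice lists, for each message $b$, the non-final messages $a_1,\dots,a_k$ to
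which she replies $b$. If the list is nonempty, she sets
\[
\pi(a_1)=\again(a_2),\quad\dots,\quad\pi(a_{k-1})=\again(a_k),\qquad\pi(a_k)=\send(b).
\]
The lists are disjoint, so $\pi$ is injective. She extends it to an injection on all
entries and selects her edges by Lemma~\ref{lem:benes}. Bob does the same with $g_y$. A
walk that reaches $a_i$ runs through the rest of its list and leaves by $\send(b)$.
Hence the program follows the protocol and computes $F$.

For the second bound, note that every cycle of this program passes through an entry.
A walk that halts never repeats a node, so it meets fewer than $2N$ entries. Take $2N$
copies of the program with common sinks, and start in the first. Redirect every edge
into a non-sink entry to the same entry of the next copy. In the last copy these edges
are never used, and we send them to a sink. The result is acyclic, computes $F$, and has
at most $2N\cdot(6s+2)N$ nodes.
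\end{proof}

\begin{corollary}
If $\NM(F)\notin\{3,4\}$, then $\frac12\log\BBP(F)\le\NM(F)$. For every $F$,
\[
\tfrac12\log\ABBP(F)-\tfrac12\log\big(12\,\NM(F)+4\big)\le\NM(F)\le\lceil\log\ABBP(F)\rceil .
\]
\end{corollary}

\begin{proof}
Let $s=\NM(F)$. For $s\ge5$ we have $6s+2\le2^s$, so Theorem~\ref{thm:sharp} gives
$\BBP(F)\le4^s$. For $s=1$ three nodes suffice. For $s=2$, the tests with $b=3$ in the
proof of Theorem~\ref{thm:main} succeed whenever they are reached, and bypassing them
leaves $14$ nodes. The displayed bounds follow from Theorems~\ref{thm:sharp}
and~\ref{thm:main}, since $\BBP(F)\le\ABBP(F)$.
\end{proof}

The proof of the right inequality of Theorem~\ref{thm:main} works for any out-degree.
So, when cycles are allowed, a program with $S$ nodes of arbitrary out-degree can be
made binary with $O(S\log S)$ nodes. In this setting that answers the question
of~\cite{AP21} whether a quadratic loss is necessary. The index function shows that the
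first bound of Theorem~\ref{thm:sharp} has the right order.

\begin{fact}
For every $s\ge3$ there is an $F$ with $\NM(F)\le s$ and $\BBP(F)\ge(s-1)(2^{s-1}-1)$.
\end{fact}

\begin{proof}
Let $n=(s-1)(2^{s-1}-1)$ and $F(x,y)=x_{1+(y\bmod n)}$. Cut $x$ into blocks of $s-1$
bits, indexed by the nonzero strings $j\in\bits^{s-1}$. Alice opens with $10^{s-1}$, and
Bob sends $0j$ for the block he needs. Alice returns $0$ followed by that block, and Bob
announces the answer. Thus $\NM(F)\le s$. In any program for $F$, distinct inputs $x$
must select different edges at some node of Alice, so she owns at least $n$ nodes.
\end{proof}

\section{Characterization by the garden-hose model}\label{sec:gh}

\begin{theorem}\label{thm:gh}
For every $F$, we have $\log\GH(F)-2\le\NM(F)\le\lceil\log(\GH(F)+3)\rceil$.
\end{theorem}

\begin{proof}
We begin with the left inequality. Take a protocol with $s=\NM(F)$. We may assume that
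Bob echoes final messages. A \emph{state} is a pair $(P,m)$, meaning that its owner $P$
has just received $m$. Its successor is $(\bar P,m')$, where $m'$ is $P$'s reply to $m$,
except that $(A,m)$ has no successor when $m$ is final. A state \emph{leads to} itself
and to all its iterated successors. Thus $F(x,y)=1$ exactly when $\sigma=(A,0^s)$ leads
to $\rho=(A,1^s)$.

Each state $w$ gets two pipes, $w\pin$ and $w\pout$, for a total of $2^{s+2}$. Call
their ends on the side of the owner of $w$ \emph{near}, and their other ends \emph{far}.
The predecessors $u_1,\dots,u_k$ of $w$ belong to the player at the far ends, who can
list them from their own input. For every $w\ne\sigma$, this player makes the series
connection
\[
w\pin\sim u_1\pin,\qquad u_1\pout\sim u_2\pin,\qquad\dots,\qquad u_k\pout\sim w\pout,
\]
which for $k=0$ means $w\pin\sim w\pout$. No end is used twice, because a state has at
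most one successor. The far ends of the pipes of $\sigma$ are on Bob's side and stay
open. Alice attaches the tap to $\rho\pin$ and leaves her end of $\rho\pout$ open.

The states that lead to $\rho$ form a finite tree with root $\rho$. We prove the
following for each of them, by induction from the leaves.
\begin{quote}
Water entering the near end of $w\pin$ spills on Bob's side if $\sigma$ leads to $w$.
Otherwise it comes out of the near end of $w\pout$.
\end{quote}
If $w=\sigma$, the water spills at once. If not, $\sigma$ leads to $w$ exactly when it
leads to some $u_i$. By induction the water passes $u_1,u_2,\dots$ in turn and spills on
Bob's side at the first such $u_i$. If there is none, it returns through $w\pout$. This
proves the claim, and the case $w=\rho$ says that the pipes compute $F$.

For the right inequality, use one message for each pipe, in addition to $0^s$ and the
two final messages. Alice opens with the pipe attached to the tap. A player who receives
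a pipe replies with the pipe joined to it on their side. If that end is open, Alice
announces $0$ and Bob announces $1$. The messages follow the water, so the protocol
computes $F$.
\end{proof}

\end{document}
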